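\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rs}{\mathbin{\upharpoonright}}

\begin{document}

\title[Covering a function by two continuous functions]{A short proof of the
Rabus--Shelah theorem on covering a function by two continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rabus and Shelah showed that, consistently with $2^{\aleph_0}=\aleph_4$, every
function on the plane is covered by two continuous functions on some
uncountable square with its diagonal removed. We give a short proof, which does
not need their guessing principle.
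\end{abstract}

\maketitle

\section{Introduction}

How much continuity must an arbitrary real function have? For functions of one
variable, Abraham, Rubin and Shelah \cite{ARSh} showed that consistently each
of them has a continuous restriction to an uncountable set. Shelah \cite{473}
obtained the same with a non-meager set.

For two variables one looks at sets of the form
$D(A)=\{(x,y)\in A^2:x\neq y\}$. Now one continuous function is not enough:
Sierpi\'nski's partition, the characteristic function of a well-ordering of
$\bbr$, is discontinuous on $D(A)$ whenever $A$ is uncountable. Rabus and Shelah
\cite{RSh} proved that consistently two are enough. They assumed
$2^{\aleph_l}=\aleph_{l+1}$ for $l<4$ and a principle called diamond for
systems. We obtain their conclusion from the cardinal arithmetic alone.

\begin{thm}\label{main}
Suppose that $2^{\aleph_l}=\aleph_{l+1}$ for $l=1,2,3$. Then some forcing notion
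preserves cardinals and cofinalities and forces $2^{\aleph_0}=\aleph_4$ together
with the following statement. For every $f:\bbr\times\bbr\to\bbr$ there are an
uncountable $A\subseteq\bbr$ and continuous $f_0,f_1:D(A)\to\bbr$ such that
$f(x,y)\in\{f_0(x,y),f_1(x,y)\}$ for all $(x,y)\in D(A)$.
\end{thm}

The argument has two steps. In Section 2 we make the names for the values of $f$
on pairs of Cohen reals uniform on an uncountable set. In Section 3 we use such a
system of names to add $A$, $f_0$ and $f_1$ by finite approximations.

This plan is the one of \cite{RSh}, which continues Shelah's work \cite{276} on
$2^{\aleph_0}\to[\aleph_1]^2_3$. Our systems are a variant of Todor\v{c}evi\'c's
double $\Delta$-systems \cite{T}, and their construction starts with the usual
elementary submodel proof of the Erd\H{o}s--Rado theorem. We choose the iteration
by forcing with its initial segments. This is a known device; it is mentioned,
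for instance, in a remark in Section 1 of Shelah's recent paper \cite{1258},
which obtains square bracket partition relations with a small continuum from
systems of models and a special class of iterations.

The simplification comes from working with an arbitrary finite support iteration
of ccc forcings of size $\aleph_1$. In a system used at stage $\delta$, the parts
of the names that depend on both variables move up towards $\delta$. So the ccc
can be checked for one iterand at a time, with no knowledge of the earlier ones.
This removes diamond for systems and its consistency proof, as well as the almost
disjoint family and the restricted class of iterations of \cite{RSh}. The tree of
dual conditions built there is replaced by one density argument, the proof of
clause (iii) in Lemma \ref{exist}.

\begin{remark}
The value $\aleph_4$ arises as follows. An end-homogeneous subset of $\omega_4$
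has size $\aleph_3$, and we thin it out according to $2^{\aleph_1}=\aleph_2$
isomorphism types.
\end{remark}

\subsection{Notation}
The cardinal arithmetic of Theorem \ref{main} is assumed in the ground model $V$.
\begin{itemize}
\item $\lambda=\omega_4$.
\item $\bbr$ may be read as $2^\omega$, as in \cite{RSh}, or as the real line. In
the second case we identify $2^\omega$ with the Cantor set.
\item $\Fn(a)$ is the set of finite partial functions from $a$ to $\omega_1$.
\item $q\le p$ means that $q$ is stronger than $p$.
\end{itemize}
We use only textbook facts (see \cite{K}), chiefly Fodor's lemma, the
preservation of the ccc in finite support iterations, and the $\Delta$-system
lemma. The last is applied to $\aleph_1$ finite sets, and to $\aleph_3$ sets of
size at most $\aleph_1$. In the second case it gives a $\Delta$-system of size
$\aleph_3$, since $\aleph_2^{\aleph_1}=\aleph_2$.

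\section{Systems of Names}

In this section we show that any family of names for reals, indexed by pairs from
$\lambda$, has an uncountable subfamily of a simple form.

\begin{definition}\label{iteration}
An \emph{iteration} of length $\delta\le\lambda$ is a finite support iteration
$\langle\dot Q_\gamma:\gamma<\delta\rangle$, with initial segments $P_\gamma$
$(\gamma\le\delta)$, such that each $\dot Q_\gamma$ is a nice name for a ccc
forcing with underlying set $\omega_1$. At successor stages we require
$\dot Q_{\alpha+1}$ to be a fixed copy of the forcing that adds $\aleph_1$ Cohen
reals, and we call the first of these reals $r_\alpha\in2^\omega$.
\end{definition}

By induction on $\gamma$, the conditions whose entries are canonical names of
ordinals are dense in $P_\gamma$. We keep only these, so that
$P_\gamma=\Fn(\gamma)$ as a set. We use the separative preorder: $q\le p$ if $q$
forces $p$ into the generic filter $G$. Each $P_\gamma$ is ccc and is a complete
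suborder of the later ones. A condition $p$ is in $G$ exactly when each
$p(\gamma)$ is in the filter added at stage $\gamma$. This gives the following
fact, which we use constantly.
\begin{enumerate}
\item[$(*)$] If $p_1\cup\dots\cup p_k$ is a function, then it is a greatest lower
bound of $p_1,\dots,p_k$. In particular $p\le p\rs a$ for every set $a$.
\end{enumerate}

A \emph{code} for $P_\delta$ is a sequence $\langle(p_t,s_t):t<\omega\rangle$,
with $p_t\in P_\delta$, $s_t\in\omega^{<\omega}$ and $p_0=s_0=\emptyset$, such
that $\bigcup\{s_t:p_t\in G\}$ is forced to be an element of $\omega^\omega$. By
the ccc, every name for an element of $\omega^\omega$ is given by a code: for each
$n$, list a maximal antichain deciding its first $n$ values. Whether a sequence is
a code can be checked in any $P_\gamma$ that contains all the $p_t$.

\begin{definition}\label{system}
Fix an iteration of length $\delta$ and a cofinal set $B\subseteq\delta$ of order
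type $\omega_1$. A family $c(\alpha,\beta)$ ($\alpha<\beta$ in $B$) of codes for
$P_\delta$ is a \emph{system} if there are $s_t\in\omega^{<\omega}$ and
$L^\alpha_t,R^\alpha_t,N^{\alpha\beta}_t\in P_\delta$ such that:
\begin{enumerate}
\item[(i)] $c(\alpha,\beta)=\langle(L^\alpha_t\cup R^\beta_t\cup
N^{\alpha\beta}_t,\ s_t):t<\omega\rangle$ for $\alpha<\beta$ in $B$;
\item[(ii)] the sets $e_{\alpha\beta}=\bigcup_t\dom N^{\alpha\beta}_t$ are
pairwise disjoint, and $e_{\alpha\beta}\cap\beta=\emptyset$;
\item[(iii)] for every $(\alpha,\beta)\in D(B)$, it is forced that the set
\[S(\alpha,\beta)=\{s_t:L^\alpha_t\in G\text{ and }R^\beta_t\in G\}\]
is nonempty and has no maximal element under inclusion.
\end{enumerate}
\end{definition}

\begin{remark}
Clause (ii) will give the chain condition. Clause (iii) includes the case
$\alpha>\beta$, and will let us define a continuous function on the pairs that
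come in decreasing order.
\end{remark}

\begin{lemma}\label{exist}
Fix an iteration of length $\lambda$, codes $c(\alpha,\beta)$ for $P_\lambda$
$(\alpha<\beta<\lambda)$, and a club $E\subseteq\lambda$. Then there is
$B\subseteq E$ of order type $\omega_1$ such that $c\rs[B]^2$ is a system for
$P_{\sup B}$.
\end{lemma}

\begin{proof}
Write $c(\alpha,\beta)=\langle(p^{\alpha\beta}_t,s^{\alpha\beta}_t):
t<\omega\rangle$. For each $\beta<\lambda$ fix an injection
$h_\beta:\omega_3\to\lambda\setminus\beta$ whose range includes
$\dom(p^{\alpha\beta}_t)\setminus\beta$ for all $\alpha<\beta$ and $t<\omega$. We
use it to move the upper part of each condition down to $\omega_3$, putting
\[d(\alpha,\beta)=\langle(s^{\alpha\beta}_t,\ p^{\alpha\beta}_t\rs\beta,\
p^{\alpha\beta}_t\circ h_\beta):t<\omega\rangle .\]

Let $\chi$ be a large regular cardinal. As $\aleph_3^{\aleph_2}=\aleph_3$, there
is $M\prec\mathcal H(\chi)$ of size $\aleph_3$, closed under $\omega_2$-sequences,
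which includes $\omega_3$ and contains the iteration, $E$, $d$ and
$\langle h_\beta:\beta<\lambda\rangle$. Then $\mu=M\cap\lambda$ is an ordinal of
cofinality $\omega_3$, and $\mu\in E$. For $\alpha<\mu$ the sequence
\[d(\alpha,\mu)=\langle(s^\alpha_t,L^\alpha_t,v^\alpha_t):t<\omega\rangle\]
is in $M$, because $L^\alpha_t\in\Fn(\mu)$ and $v^\alpha_t\in\Fn(\omega_3)$.

If $J\subseteq\mu$ has size at most $\aleph_2$, then
$\langle d(\alpha,\mu):\alpha\in J\rangle\in M$. By elementarity, with $\mu$ as a
witness, there are arbitrarily large $\beta\in E\cap\mu$ such that
$d(\alpha,\beta)=d(\alpha,\mu)$ for all $\alpha\in J$. So by recursion we find
$I\subseteq E\cap\mu$, cofinal in $\mu$ and of order type $\omega_3$, such that
$d(\alpha,\beta)=d(\alpha,\mu)$ for all $\alpha<\beta$ in $I$. For these pairs,
\[s^{\alpha\beta}_t=s^\alpha_t\quad\text{and}\quad
p^{\alpha\beta}_t=L^\alpha_t\cup(v^\alpha_t\circ h_\beta^{-1}).\]
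We shall shrink $I$ several times, always to a subset of size $\aleph_3$, and
verify (i)--(iii) for $I$ and $P_\lambda$.

\medskip\noindent\emph{Proof of clauses (i) and (ii).}
Shrink $I$ so that the countable sets $U_\alpha=\bigcup_t\dom v^\alpha_t$ form a
$\Delta$-system with root $U$. There are at most $\aleph_2$ possibilities for
$\langle(s^\alpha_t,v^\alpha_t\rs U):t<\omega\rangle$, so we may assume that it
is the same sequence $\langle(s_t,v_t):t<\omega\rangle$ for all $\alpha\in I$. Put
\[R^\beta_t=v_t\circ h_\beta^{-1},\qquad
N^{\alpha\beta}_t=(v^\alpha_t\setminus v_t)\circ h_\beta^{-1}.\]
Then (i) holds, and $e_{\alpha\beta}=h_\beta[U_\alpha\setminus U]$. For fixed
$\beta$ these sets are pairwise disjoint and miss $\beta$. For $\alpha\in I$ the
range of $h_\alpha$ is bounded in $\mu$, since $h_\alpha\in M$. So we may also
assume that $\ran h_\alpha\subseteq\beta$ for $\alpha<\beta$ in $I$. This gives
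(ii).

\medskip\noindent\emph{Proof of clause (iii).}
The set $S(\alpha,\beta)$ is nonempty, because $L^\alpha_0=R^\beta_0=\emptyset$.
Call $a\subseteq\lambda$ \emph{closed} if $q\le p$ implies $q\rs a\le p$, for all
$p\in\Fn(a)$ and $q\in P_\lambda$. The following is proved at the end of the
section.

\begin{lemma}\label{closed}
\textup{(1)} Every countable subset of $\lambda$ lies in a closed set of size
$\aleph_1$.

\textup{(2)} Let $a,a'$ be closed, $p\in\Fn(a\cup a')$ and $q\in P_\lambda$. Then
$q\le p$ if and only if $q\rs a\le p\rs a$ and $q\rs a'\le p\rs a'$. In particular
$a\cup a'$ is closed.
\end{lemma}

For $\alpha\in I$ choose a closed set $a_\alpha\in M$ of size $\aleph_1$ with
$L^\alpha_t,R^\alpha_t\in\Fn(a_\alpha)$ for all $t$. Shrink $I$ so that these sets
form a $\Delta$-system with root $a^*$, and $a_\alpha\subseteq\beta$ for
$\alpha<\beta$ in $I$. Identify each $a_\alpha$ with $\omega_1$ by a bijection.
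This turns the preorder of $\Fn(a_\alpha)$, the sequence
$\langle(L^\alpha_t,R^\alpha_t):t<\omega\rangle$ and the inclusion map
$a^*\to a_\alpha$, taken together, into one of at most $2^{\aleph_1}=\aleph_2$
objects. Shrink $I$ so that the object is always the same. We obtain bijections
$\pi_{\alpha\beta}:a_\alpha\to a_\beta$ that fix $a^*$ pointwise and induce
isomorphisms $\Fn(a_\alpha)\to\Fn(a_\beta)$ taking $L^\alpha_t$ to $L^\beta_t$ and
$R^\alpha_t$ to $R^\beta_t$.

Fix $\beta'\in I$ with $\aleph_2$ predecessors in $I$. By (ii), one of them, say
$\alpha'$, has $e_{\alpha'\beta'}\cap a_{\beta'}=\emptyset$. As
$a_{\alpha'}\subseteq\beta'$, the set $e_{\alpha'\beta'}$ is disjoint from
$b'=a_{\alpha'}\cup a_{\beta'}$.

Now let $(\alpha,\beta)\in D(I)$, in either order, and put
$b=a_\alpha\cup a_\beta$. The map $\pi=\pi_{\alpha\alpha'}\cup\pi_{\beta\beta'}$
is a bijection from $b$ to $b'$. By Lemma \ref{closed}(2), $b$ and $b'$ are closed
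and $\pi$ induces an isomorphism $\Fn(b)\to\Fn(b')$. It takes $L^\alpha_t$ to
$L^{\alpha'}_t$ and $R^\beta_t$ to $R^{\beta'}_t$ for every $t$.

Suppose that $p\le L^\alpha_t,R^\beta_t$. We must find an extension of $p$ forcing
that $s_t$ is not maximal in $S(\alpha,\beta)$. Since $b$ is closed,
$p\rs b\le L^\alpha_t,R^\beta_t$. Hence
\[p'=\pi(p\rs b)\cup N^{\alpha'\beta'}_t\]
is a condition below $p^{\alpha'\beta'}_t$. Since $c(\alpha',\beta')$ is a code,
there are $q\le p'$ and $t'$ with $q\le p^{\alpha'\beta'}_{t'}$ and
$s_{t'}\supsetneq s_t$. Since $b'$ is closed, $q\rs b'$ is below $\pi(p\rs b)$,
$L^{\alpha'}_{t'}$ and $R^{\beta'}_{t'}$. Therefore
\[\pi^{-1}(q\rs b')\cup\bigl(p\rs(\lambda\setminus b)\bigr)\]
is below $p$, $L^\alpha_{t'}$ and $R^\beta_{t'}$, as required.

\medskip
Finally, let $B$ consist of the first $\omega_1$ elements of $I$, and let
$\delta=\sup B$. For $\alpha\in B$, both $a_\alpha$ and $\ran h_\alpha$ lie below
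the next element of $B$. So all the conditions attached to $B$ are in $P_\delta$.
As $P_\delta$ is a complete suborder of $P_\lambda$, the family $c\rs[B]^2$ is a
system for $P_\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{closed}]
(1) In $\omega$ steps, enlarge the given set to a set $a$ of size $\aleph_1$ with
this property: if $p,q\in\Fn(a)$ and $q\not\le p$, then some $q'\le q$ in $\Fn(a)$
is incompatible with $p$. Suppose that $q\le p\in\Fn(a)$ but $q\rs a\not\le p$.
Take $q'\le q\rs a$ in $\Fn(a)$ incompatible with $p$. By $(*)$, the condition
$q'\cup(q\rs(\lambda\setminus a))$ is below $q'$ and $q$, hence below $q'$ and
$p$. This is a contradiction.

(2) By $(*)$, $q\le p$ if and only if $q\le p\rs a$ and $q\le p\rs a'$. Now use
that $a$ and $a'$ are closed.
\end{proof}

\section{Proof of the Theorem}

We first describe a single step of the iteration. Fix an iteration of length
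$\delta<\lambda$ and a system $c$ on $B$, with the notation of Definition
\ref{system}. Let $G\subseteq P_\delta$ be generic and work in $V[G]$. The reals
$r_\alpha$ $(\alpha\in B)$ are distinct. For $\alpha<\beta$ in $B$, let
$F(\alpha,\beta)\in\omega^\omega$ be the real coded by $c(\alpha,\beta)$.

For $(\alpha,\beta)\in D(B)$, let $T(\alpha,\beta)$ be the set of initial segments
of members of $S(\alpha,\beta)$. By (iii) it is a nonempty tree without terminal
nodes. By (i), if $\alpha<\beta$ then $F(\alpha,\beta)$ is one of its branches.

\begin{definition}
The forcing $Q$ consists of the triples $(u,n,g)$ such that:
\begin{enumerate}
\item[(1)] $u\subseteq B$ is finite and nonempty, $n<\omega$, and the sequences
$r_\alpha\rs n$ $(\alpha\in u)$ are distinct;
\item[(2)] $g$ assigns to each $(\alpha,\beta)\in D(u)$ a node of
$T(\alpha,\beta)$ of length $n$;
\item[(3)] $g(\alpha,\beta)=F(\alpha,\beta)\rs n$ whenever $\alpha<\beta$.
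\end{enumerate}
We put $(u',n',g')\le(u,n,g)$ if $u'\supseteq u$, $n'\ge n$, and:
\begin{enumerate}
\item[(4)] for each $\alpha\in u'$ there is $\bar\alpha\in u$, necessarily unique,
with $r_\alpha\rs n=r_{\bar\alpha}\rs n$;
\item[(5)] $g'(\alpha,\beta)\supseteq g(\bar\alpha,\bar\beta)$ for all
$\alpha,\beta\in u'$ with $\bar\alpha\ne\bar\beta$.
\end{enumerate}
\end{definition}

The maps $\alpha\mapsto\bar\alpha$ compose, so this relation is transitive.

\begin{lemma}\label{ccc}
$P_\delta$ forces that $Q$ is ccc.
\end{lemma}

\begin{proof}
Work in $V$, and suppose that $p$ forces $\dot q_\xi$ $(\xi<\omega_1)$ to be
pairwise incompatible conditions of $Q$. Choose $p_\xi\le p$ deciding
$\dot q_\xi$ to be $q_\xi=(u_\xi,n_\xi,g_\xi)$. Let $p_\xi$ also decide
$r_\alpha\rs n_\xi$ for $\alpha\in u_\xi$ and, for each pair in $D(u_\xi)$, an
index $t$ witnessing (2). Let $\alpha^\xi_i$ be the $i$th element of $u_\xi$.

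After thinning out, the following do not depend on $\xi$: the size of $u_\xi$, the
number $n=n_\xi$, the value decided for $r_{\alpha^\xi_i}\rs n$, the sequence
$g_{ij}=g_\xi(\alpha^\xi_i,\alpha^\xi_j)$, and the index $t(i,j)$ chosen for this
pair. Thus, for $i\ne j$,
\begin{equation}\label{witness}
g_{ij}\subseteq s_{t(i,j)}\quad\text{and}\quad
p_\xi\le L^{\alpha^\xi_i}_{t(i,j)},\ R^{\alpha^\xi_j}_{t(i,j)}.
\end{equation}

We may also assume that the sets $u_\xi$ form a $\Delta$-system with root $u^*$,
and that the sets $\dom p_\xi$ form a $\Delta$-system. Fix $\gamma<\delta$ above
both roots. The sets $w_\xi=u_\xi\setminus u^*$ are pairwise disjoint, and $B$ is
cofinal in $\delta$ of order type $\omega_1$. So after one more thinning, each
$w_\eta$ lies above $\gamma$ and above $u_\xi\cup\dom p_\xi$ for all $\xi<\eta$.
In particular, an element of $u^*$ has the same position in every $u_\xi$.

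For $\xi<\eta$ put
\[W_{\xi\eta}=\bigcup\{e_{\alpha\beta}:\alpha\in w_\xi,\ \beta\in w_\eta\}.\]
By (ii), $W_{\xi\eta}$ misses $\gamma\cup\dom p_\xi$. Also by (ii), for fixed
$\eta$ these sets are pairwise disjoint, so only finitely many $\xi<\eta$ have
$W_{\xi\eta}\cap\dom p_\eta\ne\emptyset$. By Fodor's lemma, these exceptional
$\xi$ have a common bound for stationarily many $\eta$. Discarding the $\eta$
below this bound, we get an uncountable $Z\subseteq\omega_1$ such that
$W_{\xi\eta}$ misses $\dom p_\eta$ for all $\xi<\eta$ in $Z$.

Since $P_\gamma$ is ccc, there are $\xi<\eta$ in $Z$ such that $p_\xi\rs\gamma$
and $p_\eta\rs\gamma$ have a common extension $p'\in P_\gamma$. Let $p^*$ be the
union of
\[p',\qquad p_\xi\rs[\gamma,\delta),\qquad p_\eta\rs[\gamma,\delta),\]
and the conditions $N^{\alpha\beta}_{t(i,j)}$ for $\alpha=\alpha^\xi_i\in w_\xi$,
$\beta=\alpha^\eta_j\in w_\eta$ and $i\ne j$. These functions have pairwise
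disjoint domains. So $p^*$ is a condition, and $p^*\le p_\xi,p_\eta$ by $(*)$.

Let $G$ be generic with $p^*\in G$, and put $u=u_\xi\cup u_\eta$. Suppose that
$\alpha,\beta\in u$ have positions $i\ne j$, each in the set $u_\xi$ or $u_\eta$
that contains it. By \eqref{witness}, $L^\alpha_{t(i,j)}$ and $R^\beta_{t(i,j)}$
are in $G$, so $g_{ij}\in T(\alpha,\beta)$. If $\alpha<\beta$, then moreover
$g_{ij}\subseteq F(\alpha,\beta)$. When both are in $u_\xi$, or both are in
$u_\eta$, this holds by (3). Otherwise $\alpha\in w_\xi$ and $\beta\in w_\eta$.
Then $N^{\alpha\beta}_{t(i,j)}\in G$ as well, and
$s_{t(i,j)}\subseteq F(\alpha,\beta)$ by (i).

Choose $n'\ge n$ so that the sequences $r_\alpha\rs n'$ $(\alpha\in u)$ are
distinct. For $\alpha<\beta$ in $u$ put $g(\alpha,\beta)=F(\alpha,\beta)\rs n'$.
For $\alpha>\beta$ let $g(\alpha,\beta)$ be a node of $T(\alpha,\beta)$ of length
$n'$, chosen to extend $g_{ij}$ if the positions $i,j$ of $\alpha,\beta$ differ.
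Then $(u,n',g)$ extends both $q_\xi$ and $q_\eta$, where in each case $\bar\alpha$
is the element with the same position as $\alpha$. This contradicts $p\in G$.
\end{proof}

\begin{lemma}\label{generic}
In $V[G]$, some $q^*\in Q$ forces that there are an uncountable $B'\subseteq B$
and a continuous $\hat g:D(\{r_\alpha:\alpha\in B'\})\to\omega^\omega$ with
$\hat g(r_\alpha,r_\beta)=F(\alpha,\beta)$ for all $\alpha<\beta$ in $B'$.
\end{lemma}

\begin{proof}
For a generic filter $\Gamma\subseteq Q$ put
\[B'=\bigcup\{u:(u,n,g)\in\Gamma\},\qquad
\hat g(r_\alpha,r_\beta)=\bigcup\{g(\alpha,\beta):(u,n,g)\in\Gamma,\
\alpha,\beta\in u\}.\]
Each $\alpha\in B$ is forced into $B'$ by $(\{\alpha\},0,\emptyset)$. If $B'$ were
forced to be countable, the ccc would give a countable set in $V[G]$ that is
forced to include it. So some $q^*$ forces that $B'$ is uncountable.

Any condition can be extended to one with the same $u$ and arbitrarily large $n$:
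follow $F$ on increasing pairs and the trees on decreasing pairs. Hence $\hat g$
takes values in $\omega^\omega$, and by (3) it agrees with $F$ on increasing
pairs.

For continuity, let $q=(u,n,g)\in\Gamma$ and $(\alpha,\beta)\in D(u)$. Suppose
that $\alpha',\beta'\in B'$ satisfy $r_{\alpha'}\rs n=r_\alpha\rs n$ and
$r_{\beta'}\rs n=r_\beta\rs n$. Applying (5) to an extension of $q$ in $\Gamma$
that contains $\alpha'$ and $\beta'$, we get
\[\hat g(r_{\alpha'},r_{\beta'})\rs n=g(\alpha,\beta)=
\hat g(r_\alpha,r_\beta)\rs n.\]
Every pair in $D(B')$ occurs in such conditions $q$ with $n$ arbitrarily large, so
$\hat g$ is continuous.
\end{proof}

The part of $Q$ below $q^*$ is ccc. It has size exactly $\aleph_1$, since
$|Q|\le\aleph_1$ and $q^*$ forces $B'$ to be uncountable. Let $\dot Q(c)$ be a
nice $P_\delta$-name for a copy of it with underlying set $\omega_1$.

\medskip
We now build the model. Let $\mathcal K$ be the set of all iterations of length
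less than $\lambda$, ordered by end-extension. The union of a decreasing sequence
of fewer than $\lambda$ conditions is a condition, and $|\mathcal K|=\lambda$
because $2^{\aleph_3}=\lambda$. So $\mathcal K$ preserves cardinals and
cofinalities, and adds no sequences of ordinals of length less than $\lambda$.

Let $H\subseteq\mathcal K$ be generic. The members of $H$ are still iterations in
$V[H]$, since no subsets of their posets are added. Any iteration in $\mathcal K$
can be lengthened by Cohen forcings, so $\bigcup H$ is an iteration of length
$\lambda$. Its limit $P_\lambda$ is ccc, has size $\lambda=\lambda^{\aleph_0}$ and
adds $\lambda$ Cohen reals. Thus $\mathcal K*\dot P_\lambda$ preserves cardinals
and cofinalities and forces $2^{\aleph_0}=\aleph_4$. This is the forcing notion of
Theorem \ref{main}.

\begin{lemma}\label{guess}
In $V[H]$, let $c(\alpha,\beta)$ $(\alpha<\beta<\lambda)$ be codes for
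$P_\lambda$. Then there are $\delta<\lambda$ and $B\subseteq\delta$ such that, in
$V$, $c\rs[B]^2$ is a system for $P_\delta$ and
$\dot Q_\delta=\dot Q(c\rs[B]^2)$.
\end{lemma}

\begin{proof}
Let $\dot c$ be a name for $c$, and let $X_0\in\mathcal K$ be any condition
forcing that $\dot c$ is such a family of codes. It suffices to find an extension
of $X_0$ that forces the conclusion.

In $V$ build a decreasing sequence $\langle X_\xi:\xi<\lambda\rangle$ in
$\mathcal K$, with strictly increasing lengths, taking unions at limits. Let
$X_{\xi+1}$ decide $\dot c(\alpha,\xi)$ to be $c^*(\alpha,\xi)$ for all
$\alpha<\xi$, and make it long enough to contain all the conditions that occur in
these codes. Then $c^*$ is a family of codes for the iteration $\bigcup_\xi X_\xi$
of length $\lambda$.

The set $E$ of limit $\delta<\lambda$ such that $X_\delta$ has length $\delta$ is
a club. By Lemma \ref{exist} there is $B\subseteq E$ such that, for
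$\delta=\sup B\in E$, the family $c^*\rs[B]^2$ is a system for the iteration
$X_\delta$. Moreover $X_\delta$ forces $\dot c\rs[B]^2=c^*\rs[B]^2$. Append
$\dot Q(c^*\rs[B]^2)$ to $X_\delta$ as its iterand at the limit stage $\delta$. By
Lemma \ref{ccc} the result is in $\mathcal K$, and it forces the conclusion.
\end{proof}

Finally, let $G\subseteq P_\lambda$ be generic over $V[H]$, and let
$f:\bbr\times\bbr\to\bbr$ be in $V[H][G]$. Fix a continuous surjection
$(\varphi_0,\varphi_1):\omega^\omega\to\bbr\times\bbr$. For $\alpha<\beta<\lambda$
choose $F(\alpha,\beta)\in\omega^\omega$ with
\[\varphi_0(F(\alpha,\beta))=f(r_\alpha,r_\beta),\qquad
\varphi_1(F(\alpha,\beta))=f(r_\beta,r_\alpha).\]
A name for $F$ gives, in $V[H]$, codes $c(\alpha,\beta)$ for these reals. Take
$\delta$ and $B$ as in Lemma \ref{guess}.

The filter $G\cap P_{\delta+1}$ is generic over $V$, so Lemma \ref{generic} gives
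$B'$ and $\hat g$ in $V[G\cap P_{\delta+1}]$. In $V[H][G]$ the set
$A=\{r_\alpha:\alpha\in B'\}$ is still uncountable and $\hat g$ is still
continuous. Define continuous functions on $D(A)$ by
\[f_0(x,y)=\varphi_0(\hat g(x,y)),\qquad f_1(x,y)=\varphi_1(\hat g(y,x)).\]
For $\alpha<\beta$ in $B'$ we have $f(r_\alpha,r_\beta)=f_0(r_\alpha,r_\beta)$ and
$f(r_\beta,r_\alpha)=f_1(r_\beta,r_\alpha)$. Theorem \ref{main} is proved. \qed

\begin{thebibliography}{Sh 1258}

\bibitem[ARSh]{ARSh} U. Abraham, M. Rubin and S. Shelah, \emph{On the consistency
of some partition theorems for continuous colorings, and the structure of
$\aleph_1$-dense real order types}, Ann. Pure Appl. Logic \textbf{29} (1985),
123--206.

\bibitem[K]{K} K. Kunen, \emph{Set Theory: An Introduction to Independence
Proofs}, North-Holland, 1980.

\bibitem[RSh]{RSh} M. Rabus and S. Shelah, \emph{Covering a function on the plane
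by two continuous functions on an uncountable square -- the consistency}, Ann.
Pure Appl. Logic \textbf{103} (2000), 229--240; arXiv:math/9706223.

\bibitem[Sh 276]{276} S. Shelah, \emph{Was Sierpi\'nski right? I}, Israel J. Math.
\textbf{62} (1988), 355--380.

\bibitem[Sh 473]{473} S. Shelah, \emph{Possibly every real function is continuous
on a non-meager set}, Publ. Inst. Math. (Beograd) (N.S.) \textbf{57(71)} (1995),
47--60.

\bibitem[Sh 1258]{1258} S. Shelah, \emph{Consistency of square bracket partition
relation}, arXiv:2601.02923 (2026).

\bibitem[T]{T} S. Todor\v{c}evi\'c, \emph{Reals and positive partition relations},
in: Logic, Methodology and Philosophy of Science VII, Stud. Logic Found. Math.
\textbf{114}, North-Holland, 1986, 159--169.

\end{thebibliography}
\end{document}
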